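# Exactness of tensor products and internal homs of noncommutative $L_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be an arbitrary von Neumann algebra and write $L_a=L^{1/a}(M)$. Pavlov identified the algebraic tensor product $L_a\otimes_M L_b$ with $L_{a+b}$ and the algebraic internal hom $\operatorname{Hom}_M(L_b,L_{a+b})$ with $L_a$. We extend both statements to short exact sequences of quasi-Banach modules. The uncompleted tensor product with $L_a$ is an exact functor on all such modules. Every extension $0\to L_{a+b}\to Z\to L_b\to0$ splits if $\Re a>0$. Consequently every approximate module map $L_b\to L_{a+b}$ is close to a multiplication, with a constant independent of $M$. For $\Re a=0<\Re b$ we classify the extensions in terms of the predual of $M$. The splitting and classification theorems were previously known for commutative algebras and for Schatten classes.

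## 1 Introduction.

1.1 Our subscripts are reciprocals of the usual exponents. Thus $L_a=L_a(M)$ is Haagerup's space $L^{1/a}(M)$, with $L_0=M$ and $L_1=M_*$. The index may be any element of $\mathbf C_{\Re\ge0}$, the set of complex numbers with nonnegative real part.

1.2 Hölder's inequality provides contractions
$$L_a\otimes_M L_b\to L_{a+b},\qquad L_a\to\operatorname{Hom}_M(L_b,L_{a+b}).$$
Building on work of Junge and Sherman [8], Pavlov [10] proved that both are isometric isomorphisms, even though the tensor product is not completed and the homomorphisms are not assumed continuous. This describes two functors on one family of modules. We determine what the first functor does to arbitrary modules, and when the second isomorphism extends to a short exact sequence.

1.3 Since $L_a$ need not be locally convex for $\Re a>1$, we work with quasi-Banach right $M$-modules. An *extension* of $X$ by $Y$ is an exact sequence $0\to Y\to Z\to X\to0$ of such modules and bounded module maps. Extensions up to equivalence form a vector space $\operatorname{Ext}_M(X,Y)$, which vanishes when all of them split. Our main result is the following.

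1.4 **Theorem.** Let $M$ be any von Neumann algebra and let $a,b\in\mathbf C_{\Re\ge0}$.

(i) For every quasi-Banach right $M$-module $X$, the algebraic tensor product $X\otimes_M L_a$ is a quasi-Banach module under $\|z\|=\inf\{\|x\|\,\|y\|:z=x\otimes y\}$. The functor $X\mapsto X\otimes_M L_a$ takes extensions to extensions.

(ii) If $\Re a>0$, then $\operatorname{Ext}_M(L_b,L_{a+b})=0$. Equivalently, every extension $0\to L_{a+b}\to Z\to Q\to0$ induces an exact sequence of algebraic internal homs
$$0\to L_a\to\operatorname{Hom}_M(L_b,Z)\to\operatorname{Hom}_M(L_b,Q)\to0.$$

(iii) If $\Re a=0<\Re b$, then $\operatorname{Ext}_M(L_b,L_{a+b})\cong\operatorname{Ext}_{\mathbf C}(M_*,\mathbf C)$. This space vanishes if and only if $M$ is finite-dimensional.

1.5 For $\Re b=0$ the module $L_b$ is free and every extension of it splits, so the theorem decides the splitting problem for all $M$, $a$, and $b$. Pavlov's isomorphisms, which our proof uses, correspond to $X=L_b$ in (i) and $Q=0$ in (ii). Part (ii) also has a quantitative form, in which the internal hom theorem is the case $\delta=0$.

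1.6 **Theorem.** If $\Re a>0$, there is a constant $K$, depending only on $\Re a$ and $\Re b$, with the following property. Let $M$ be any von Neumann algebra and let $\Omega\colon L_b\to L_{a+b}$ be a map of sets such that
$$\|\Omega(xm)-\Omega(x)m\|\le\delta\|x\|\,\|m\|\qquad(x\in L_b,\ m\in M).$$
Then there is $w\in L_a$ such that $\|\Omega(x)-wx\|\le K\delta\|x\|$ for all $x\in L_b$.

1.7 The module $L_b$ is a directed union of projective modules $h^bM$. An extension splits over each of them, so the problem is to bound these splittings and to glue them. For Schatten classes one cuts down by finite rank projections and glues by weak operator compactness. In general $M$ has no minimal projections and $L_{a+b}$ may have no nonzero continuous functional.

1.8 We therefore begin with $b=1/2$ and replace the finite-dimensional pieces by order bounded parts of the unit ball. A change of density in an ultrapower gives splittings that are uniformly bounded on these parts. Their differences are asymptotically multiplications by elements of $L_a$, and these elements form an approximate cocycle. A telescoping sum then corrects the local splittings to a convergent sequence. Part (i) transports the result to all other $b$.

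## 2 Notation and terminology.

2.1 Modules are unital right modules unless stated otherwise. The symbols $\otimes_M$ and $\operatorname{Hom}_M$ are purely algebraic. A *quasi-Banach module* is a quasi-Banach space with a jointly continuous action of $M$. By the Aoki–Rolewicz theorem we may renorm it so that $\|xm\|\le\|x\|\,\|m\|$ and $\|x+y\|^\theta\le\|x\|^\theta+\|y\|^\theta$ for some $0<\theta\le1$. We then call it *$\theta$-normed*; it is also $\theta'$-normed for every $\theta'\le\theta$. The support of a positive element $h$ is denoted by $s(h)$.

2.2 For pullbacks, pushouts, and the linear structure of $\operatorname{Ext}$ see [15, Section 2.1]. We write $\operatorname{Ext}_{\mathbf C}$ for extensions of quasi-Banach spaces. By the five lemma and the open mapping theorem, a bounded map of extensions that is the identity on both ends is an equivalence.

2.3 Given an ultrafilter, "almost all" refers to it, and $[x_i]$ is the class in the ultrapower of a family that is defined and bounded for almost all $i$. For an ultrafilter $\mathcal U$ we denote by $\mathcal U^2$ and $\mathcal U^3$ its iterated products, so that $\lim_{\mathcal U^2}=\lim_{j\to\mathcal U}\lim_{k\to\mathcal U}$. Forgetting any one coordinate sends $\mathcal U^3$ to $\mathcal U^2$.

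## 3 History of the extension problem.

3.1 Kalton and Peck [3] constructed nontrivial extensions of $\ell^p$ by itself. Kalton [5] introduced *centralizers*, which are essentially the maps of 7.10 below, and showed that the self-extensions of a commutative $L^p$-space do not depend on $p\in(1,\infty)$. Cabello Sánchez [11] proved that, over a commutative algebra, all extensions of $L^p$ by $L^q$ split for $p\ne q$. He deduced Kalton's conjecture that the self-extensions are the same for all $0<p<\infty$. In [15] he computed the extension groups between all Schatten classes. These two papers contain parts (ii) and (iii) of Theorem 1.4 for commutative $M$ and for $M=B(\ell^2)$, and they are the closest earlier work.

3.2 For general $M$ less was known, as [15] points out. Nontrivial self-extensions were constructed in [12] and [13], so the nonvanishing in (iii) is not new. Alaminos, Extremera, Godoy, and Villena [16] proved that $\operatorname{Hom}_M(L^p,L^q)$ is hyperreflexive for $1\le q<p\le\infty$. This amounts to Theorem 1.6 for bounded linear $\Omega$ and real indices with $a+b\le1$. To our knowledge, (ii) and the isomorphism in (iii) are new for general $M$.

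3.3 Several of our methods have precedents. The argument by contradiction in Raynaud's ultrapower, the shifting of both indices, and the passage to scalar extensions all appear for Schatten classes in [15]. Lemma 6.2 is a one-sided version of Maurey's change of density [1]; see [14] for other noncommutative versions. The notion in 6.11 is modeled on equiintegrability in ultrapowers, as in [7]. The new ingredients are the localization to order bounded sets and the gluing argument of Section 6.

## 4 Noncommutative $L_a$-spaces and their ultrapowers.

4.1 We collect the results that we use, mostly from [10]. The space $L_a$ is complete and $\min(1,1/\Re a)$-normed, where $1/0=\infty$. We have $\|xy\|\le\|x\|\,\|y\|$ and $\|xx^*\|=\|x^*x\|=\|x\|^2$. For $h\in L_1^+$ and real $a>0$ we have $\|h^a\|=\|h\|^a=(\operatorname{tr}h)^a$. The space $L_{1/2}$ is a Hilbert space.

If $\mu$ is a faithful normal semifinite weight, then left multiplication by $\mu^{\Re a-a}$ is an isometric isomorphism $L_a\to L_{\Re a}$ of right modules, and right multiplication is one of left modules. Questions involving a single action therefore reduce to real indices.

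4.2 **Douglas lemma** ([10, 7.2 and 7.9]). Let $a$ be real, $k\in L_a^+$, $x\in L_a$, and $xx^*\le k^2$. Then $x=km$ for a unique $m\in s(k)M$, and $\|m\|\le1$. If $k^2=\sum_i x_ix_i^*$ is a finite sum, the corresponding elements satisfy $\sum_i m_im_i^*=s(k)$. Moreover, $ky=0$ if and only if $s(k)y=0$. The symmetric statements hold on the other side.

4.3 **Pavlov's theorem** ([10, 7.17–7.32]; see [8, Theorem 2.5] for bounded maps). Multiplication $L_a\otimes_M L_b\to L_{a+b}$ is bijective, and each $z\in L_{a+b}$ is a product $xy$ with $\|z\|=\|x\|\,\|y\|$. Left multiplication $L_a\to\operatorname{Hom}_M(L_b,L_{a+b})$ is an isometric bijection. Every module map from $L_b$ to a quasi-Banach module is bounded.

4.4 Let $a>0$ be real and $h\in L_1^+$. Then $h^aM$ is dense in $s(h)L_a$ and $Mh^a$ is dense in $L_as(h)$. If a bounded net $m_\lambda$ converges to $m$ in the strong* topology, then $m_\lambda x\to mx$ and $xm_\lambda\to xm$ for all $x\in L_a$ [8, Lemmas 2.2 and 2.3]. The power maps $L_a^+\to L_{ad}^+$ are continuous for $d>0$ [6, Lemma 3.2].

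4.5 **Raynaud's theorem** ([6]). Fix an ultrafilter on any set, and let $A$ be the C\*-algebra ultrapower of $M$. There is a von Neumann algebra $N$ containing $A$ as an ultraweakly dense unital subalgebra such that, for every real $a>0$, the ultrapower of $L_a(M)$ is isometrically identified with $L_a(N)$. These identifications respect the actions of $A$, adjoints, products, positivity, and positive powers.

By Kaplansky's density theorem and 4.4, bounded $A$-module maps between these spaces are $N$-module maps. For the same reason, if $h\in L_1^+(N)$, then $h^aA$ is dense in $s(h)L_a(N)$ and $Ah^a$ is dense in $L_a(N)s(h)$.

4.6 Finally, $\operatorname{Ext}_{\mathbf C}(H,\mathbf C)=0$ for every Hilbert space $H$ [2], whereas $\operatorname{Ext}_{\mathbf C}(\ell^1,\mathbf C)\ne0$ [2, 4].

## 5 The algebraic tensor product with $L_a$.

5.1 **Domination lemma.** Let $a$ be real and let $L_{2a}$ be $\theta$-normed. If $y_n\in L_a$ and $\sum_n\|y_n\|^{2\theta}<\infty$, then $y_n=m_nk$ for some contractions $m_n\in M$ and some $k\in L_a^+$ with $\|k\|^{2\theta}\le\sum_n\|y_n\|^{2\theta}$. In particular, every countable subset of $L_a$ lies in a submodule $Mk$.

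5.2 *Proof.* As in [10, 7.11], take $k=(\sum_n y_n^*y_n)^{1/2}$ and apply the Douglas lemma. For the last claim, rescale the elements first. ∎

5.3 **Tensor product exactness theorem.** Part (i) of Theorem 1.4 holds.

5.4 *Proof.* The inequality $\|zm\|\le\|z\|\,\|m\|$ is immediate. The other claims involve only the left action on $L_a$, so we may take $a$ real. By 5.1, $L_a$ is the directed union of the projective left modules $Mk\cong Ms(k)$. Hence $L_a$ is flat and $X\otimes_M L_a$ is the directed colimit of the spaces $X\otimes_M Mk\cong Xs(k)$. In particular every tensor is elementary, as observed in [10, 7.14]. Bounded module maps induce bounded maps of tensor products, so exactness follows from flatness once we know that $X\otimes_M L_a$ is a quasi-Banach space.

5.5 Choose $\theta$ so that $X$ and $L_{2a}$ are $\theta$-normed, and put $\eta=2\theta/3$. Consider a finite or infinite sequence of tensors $z_n$ and numbers $t_n>\|z_n\|$ with $t=\sum_n t_n^\eta<\infty$. Write $z_n=x_n\otimes y_n$ with $\|x_n\|\le t_n^{2/3}$ and $\|y_n\|\le t_n^{1/3}$, and write $y_n=m_nk$ as in 5.1. Then $x=\sum_n x_nm_n$ converges, $\|x\|^\theta\le t$, and $\|k\|^{2\theta}\le t$. Thus $\|x\otimes k\|\le t^{1/\eta}$. For finite sequences this proves that $\|\cdot\|^\eta$ is subadditive. For infinite sequences it proves completeness, because
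$$\Bigl\|x\otimes k-\sum_{n\le p}z_n\Bigr\|\le\Bigl\|x-\sum_{n\le p}x_nm_n\Bigr\|\,\|k\|\longrightarrow0.$$

5.6 It remains to show that $\|z\|=0$ implies $z=0$. Choose representations of $z$ in which both factors have norm at most $2^{-n}$. By 5.1 we obtain a single $k$ and elements $x_n\to0$ with $z=x_n\otimes k$ for all $n$. Each relation $(x_n-x_1)\otimes k=0$ already holds in some $X\otimes_M Mk_n$ with $k\in Mk_n$. By 5.1 again, all of them hold in a single $X\otimes_M Mk'$. Write $k=rk'$ with $r=rs(k')$. The relations now read $(x_n-x_1)r=0$. Letting $n\to\infty$ gives $x_1r=0$, so $z=x_1r\otimes k'=0$. ∎

## 6 Extensions of $L_{1/2}$.

6.1 Throughout this section $a>0$ is real, $c=a+1/2$, $H=L_{1/2}$, and $P=L_1^+$. We fix an extension
$$0\to L_c\to Z\xrightarrow{\ \pi\ }H\to0$$
and regard $L_c$ as a submodule of $Z$. The quasinorm of $Z$ restricts to an equivalent quasinorm on $L_c$; elements of $L_c$ will always be measured in their own quasinorm. For $h\in P$ put
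$$B_h=\{x\in H:\|x\|\le1,\ xx^*\le h\}=\{h^{1/2}m:\|m\|\le1,\ \|h^{1/2}m\|\le1\}.$$
These sets increase with $h$ and exhaust the unit ball of $H$. For a map $T$ defined on $B_h$ write $\|T\|_h=\sup_{x\in B_h}\|Tx\|$.

A *section over $h$* is a module map $\sigma\colon h^{1/2}M\to Z$ with $\pi\sigma=\mathrm{id}$. Such maps exist: lift $h^{1/2}$ to $z$ and put $\sigma(h^{1/2}m)=zs(h)m$. Each of them satisfies $\|\sigma\|_h\le\|\sigma(h^{1/2})\|<\infty$. Our first goal is a bound independent of $h$.

6.2 **Change of density lemma.** Let $N$ be a von Neumann algebra and let $y_0,y\in L_c(N)$ satisfy $\|y_0\|=1$ and
$$\|y_0y_0^*+t\,yy^*\|\le1+t\qquad(t>0).$$
Put $f=(y_0y_0^*)^{1/(2c)}$. Then $y=f^a\zeta$ for some $\zeta\in L_{1/2}(N)$ with $\|\zeta\|\le1$.

6.3 *Proof.* Put $f_t=(y_0y_0^*+t\,yy^*)^{1/(2c)}\in L_1^+(N)$ and $\lambda=\|f_t\|$, so that $\lambda^{2c}\le1+t$. By the Douglas lemma, $y_0=f_t^cm_0$ and $t^{1/2}y=f_t^cm_1$ with $m_0m_0^*+m_1m_1^*=s(f_t)$. Hence
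$$\|f_t^{1/2}m_0\|^2+\|f_t^{1/2}m_1\|^2=\lambda.$$
Hölder's inequality gives $1=\|y_0\|\le\lambda^a\|f_t^{1/2}m_0\|$. Since $2a+1=2c$, we get
$$0\le\|f_t^{1/2}m_1\|^2\le\lambda-\lambda^{-2a}=\lambda^{-2a}(\lambda^{2c}-1).$$
Thus $\lambda\ge1$, and the right side is at most $t$. So $y=f_t^a\zeta_t$, where $\zeta_t=t^{-1/2}f_t^{1/2}m_1$ has norm at most $1$.

6.4 As $t\to0$ we have $f_t^a\to f^a$ in $L_a(N)$, and therefore $f^a\zeta_t\to y$. Choose $t_n\to0$ such that $\|f^a\zeta_{t_n}-y\|\le2^{-n}$ and $\zeta_{t_n}$ converges weakly to some $\zeta$. By Mazur's lemma there are convex combinations $\zeta_n'$ of $\{\zeta_{t_p}:p\ge n\}$ that converge to $\zeta$ in norm. If $L_c(N)$ is $\theta$-normed, then $\|f^a\zeta_n'-y\|^\theta\le\sum_{p\ge n}2^{-p\theta}\to0$. Hence $f^a\zeta=y$. ∎

6.5 **Local splitting lemma.** There is a constant $C$ such that every $h\in P$ admits a section $\sigma$ over $h$ with $\|\sigma\|_h\le C$.

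6.6 *Proof.* By the open mapping theorem there is a homogeneous map $\ell\colon H\to Z$, not necessarily additive, with $\pi\ell=\mathrm{id}$ and $\|\ell(x)\|\le C_0\|x\|$. The elements
$$\ell(x+x')-\ell(x)-\ell(x'),\qquad\ell(xm)-\ell(x)m$$
lie in $L_c$, and their norms are at most $C_1(\|x\|+\|x'\|)$ and $C_1\|x\|\,\|m\|$ respectively. Let $D(h)$ be the infimum of $\|\sigma-\ell\|_h$ over all sections $\sigma$ over $h$. It is finite, and it suffices to show that it is bounded.

Suppose instead that $D_n=D(h_n)\ge n$. Choose sections $\sigma_n$ over $h_n$ such that $\Omega_n=(\sigma_n-\ell)/D_n$ satisfies $\|\Omega_n\|_{h_n}\le1+1/n$. For every module map $w\colon h_n^{1/2}M\to L_c$, the map $\sigma_n-D_nw$ is again a section. Hence
$$\|\Omega_n-w\|_{h_n}\ge1.\tag{1}$$

6.7 Fix a free ultrafilter on the positive integers and let $A\subset N$ be as in 4.5. Let $J$ be the right ideal of $\ell^\infty(M)$ consisting of the sequences $\xi=(m_n)$ for which $h_n^{1/2}m_n$ is bounded in $H$. Define
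$$\alpha\xi=[m_n]\in A,\qquad\beta\xi=[h_n^{1/2}m_n]\in L_{1/2}(N),\qquad T\xi=[\Omega_n(h_n^{1/2}m_n)]\in L_c(N),$$
and put $\nu(\xi)=\max(\|\alpha\xi\|,\|\beta\xi\|)$. All three maps are $\ell^\infty(M)$-module maps. For $T$ this follows from the estimates on $\ell$, because $D_n\to\infty$. Homogeneity of $\Omega_n$ gives $\|T\xi\|\le\nu(\xi)$. Applying (1) with $w=0$, we find $\xi_0\in J$ with $\nu(\xi_0)\le1$ and $\|T\xi_0\|=1$.

6.8 Let $R\colon J\to L_d(N)$, $d>0$, be any module map with $\|R\xi\|\le\nu(\xi)$. We claim that every finite family $\xi_k\in J$ satisfies
$$\Bigl\|\sum_k(R\xi_k)(R\xi_k)^*\Bigr\|\le\max\Bigl(\Bigl\|\sum_k(\alpha\xi_k)(\alpha\xi_k)^*\Bigr\|,\ \sum_k\|\beta\xi_k\|^2\Bigr).\tag{2}$$
Put $\xi=(\sum_k\xi_k\xi_k^*)^{1/2}\in\ell^\infty(M)$. The Douglas lemma gives $\xi_k=\xi r_k$ with $\sum_k r_kr_k^*=s(\xi)$. Then $\xi=\sum_k\xi_kr_k^*$ belongs to $J$, and $\sum_k(R\xi_k)(R\xi_k)^*=(R\xi)(R\xi)^*$. The same identity holds for $\alpha$ and $\beta$. Thus (2) is the inequality $\|R\xi\|^2\le\nu(\xi)^2$.

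Apply (2) to $T$ and the pair $\xi_0$, $t^{1/2}\xi$, where $\nu(\xi)\le1$. It shows that $y_0=T\xi_0$ and $y=T\xi$ satisfy the hypothesis of 6.2, and the resulting $f$ does not depend on $\xi$. By scaling, for every $\xi\in J$ there is $S\xi\in s(f)L_{1/2}(N)$ with
$$T\xi=f^aS\xi,\qquad\|S\xi\|\le\nu(\xi).$$
The element $S\xi$ is unique, so $S$ is a module map.

6.9 Next we use Pietsch's separation argument. To a finite family $\xi_k\in J$ associate the continuous affine function
$$\psi\mapsto\sum_k\Bigl(\psi\bigl((\alpha\xi_k)(\alpha\xi_k)^*\bigr)+\|\beta\xi_k\|^2-\|S\xi_k\|^2\Bigr)$$
on the state space of $A$. These functions form a convex cone. By (2) for $R=S$, each has a nonnegative maximum. Separate this cone from the strictly negative functions by a probability measure and take its barycenter. We obtain a state $\psi$ with
$$\|S\xi\|^2\le\psi\bigl((\alpha\xi)(\alpha\xi)^*\bigr)+\|\beta\xi\|^2\qquad(\xi\in J).$$

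Let $K_\psi$ be the Hilbert space obtained from $A$ with the seminorm $\psi(mm^*)^{1/2}$. Then $S$ defines a contraction on the subspace $\{(\alpha\xi,\beta\xi):\xi\in J\}$ of $K_\psi\oplus L_{1/2}(N)$. This subspace is invariant under the right action of $A$, which is closed under adjoints. So the projection onto its closure commutes with $A$, and $S$ extends to a bounded $A$-module map $K_\psi\oplus L_{1/2}(N)\to L_{1/2}(N)$.

On the first summand this map is $m\mapsto\zeta m$, where $\zeta$ is the image of $1$. On the second it is left multiplication by some $v\in N$, by 4.5 and 4.3. With $y=f^a\zeta\in L_c(N)$ and $u=f^av\in L_a(N)$ we obtain
$$T\xi=y\,\alpha\xi+u\,\beta\xi\qquad(\xi\in J).\tag{3}$$

6.10 Write $y=[y_n]$ and $u=[u_n]$. Here we use $a>0$, so that 4.5 applies to $u$. Define module maps $w_n\colon h_n^{1/2}M\to L_c$ by
$$w_n(h_n^{1/2}m)=y_ns(h_n)m+u_nh_n^{1/2}m.$$
By (1) there are $x_n\in B_{h_n}$ with $\|\Omega_n(x_n)-w_n(x_n)\|\ge1/2$. Write $x_n=h_n^{1/2}m_n$ with contractions $m_n\in s(h_n)M$. Then $\xi=(m_n)$ belongs to $J$ and violates (3). ∎

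6.11 We turn to the gluing. Fix an ultrafilter on a set $I$ and let $A\subset N$ be as in 4.5. For $h\in P$ let $\bar h\in L_1^+(N)$ be the class of the constant family. A bounded family $(u_i)$ in $L_a$ is *carried by* $g\in P$ if for every $\epsilon>0$ there is a bounded family $(m_i)$ in $M$ with $\lim_i\|u_i-m_ig^a\|<\epsilon$. By 4.5 this is equivalent to $[u_i]=[u_i]s(\bar g)$. We need three properties.

(a) Families carried by $g$ form a vector space. They remain carried by $g$ when pulled back along a map of index sets that sends one ultrafilter to the other.

(b) If $(u_i)$ is carried by $g$ and $\lim_i\|u_ig^{1/2}\|=0$, then $\lim_i\|u_i\|=0$.

(c) If $(u_i)$ is carried by $g$ and $x\in(1-s(g))H$, then $\lim_i\|u_ix\|=0$.

Properties (a) and (c) follow from the definition. For (b), $[u_i]\bar g^{1/2}=0$ implies $[u_i]s(\bar g)=0$.

6.12 **Multiplier lemma.** Let $\Delta_i$, $i\in I$, be module maps from submodules of $H$ to $L_c$. Suppose there is $C$ such that, for each $h\in P$, almost all $\Delta_i$ are defined on $h^{1/2}M$ and satisfy $\|\Delta_i\|_h\le C$. Then there are $g\in P$ and a bounded family $(u_i)$ in $L_a$, carried by $g$, such that $\lim_i\|\Delta_ix-u_ix\|=0$ for every $x\in H$.

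6.13 *Proof.* Consider the families $(x_i)$ in $H$ for which there is $h\in P$ with $x_ix_i^*\le h$ for all $i$. They form an $\ell^\infty(I,M)$-module that contains the constant families. Its image in $L_{1/2}(N)$ is $E=\bigcup_h\bar h^{1/2}A$.

If $r>\|[x_i]\|$, then $x_i/r\in B_{h/r^2}$ for almost all $i$, so $\|[\Delta_ix_i]\|\le Cr$. Hence $[x_i]\mapsto[\Delta_ix_i]$ is a well-defined bounded $A$-module map $E\to L_c(N)$. By 4.5 and 4.4, the closure of $E$ is $eL_{1/2}(N)$, where $e$ is the supremum of the increasing net $s(\bar h)$, $h\in P$. Extend the map by continuity, and by zero on $(1-e)L_{1/2}(N)$. By 4.5 and 4.3 the extension is left multiplication by some $u=[u_i]\in L_a(N)$, and $u=ue$. Constant families give the asserted limit.

By 4.4 there are $h_n\in P$ with $us(\bar h_n)\to u$. Put $g=\sum_n2^{-n}h_n/(1+\|h_n\|)$. Then $s(\bar g)\ge s(\bar h_n)$ for all $n$, so $u=us(\bar g)$. ∎

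6.14 **Splitting theorem for $L_{1/2}$.** For every real $a>0$ we have $\operatorname{Ext}_M(L_{1/2},L_{a+1/2})=0$.

6.15 *Proof.* For each $k\in P$ choose a section $\sigma_k$ over $k$ with $\|\sigma_k\|_k\le C$, as in 6.5. Let $\mathcal U$ be an ultrafilter on the directed set $P$ that contains all the sets $\{k:k\ge h\}$. The differences $\Delta_{j,k}=\sigma_k-\sigma_j$ take values in $L_c$. If $j,k\ge h$, they are defined on $h^{1/2}M$, and $\|\Delta_{j,k}\|_h$ is bounded by a constant independent of $h,j,k$. Lemma 6.12, applied to $\mathcal U^2$, gives $g\in P$ and a bounded family $(u_{j,k})$ carried by $g$ such that
$$\lim_{\mathcal U^2}\|\Delta_{j,k}x-u_{j,k}x\|=0\qquad(x\in H).\tag{4}$$
We construct a bounded section on each summand of the module decomposition $H=s(g)H\oplus(1-s(g))H$.

6.16 Let $x\in(1-s(g))H$. By (4) and 6.11(c), $\lim_{\mathcal U^2}\|\sigma_kx-\sigma_jx\|=0$. So $\sigma_kx$ is Cauchy along $\mathcal U$ and converges in $Z$. The limit defines a section on $(1-s(g))H$ of norm at most $C$.

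6.17 For the other summand put
$$v_{j,k,l}=u_{j,k}+u_{k,l}-u_{j,l}.$$
By 6.11(a), this family is carried by $g$ with respect to $\mathcal U^3$. Since $\Delta_{j,k}+\Delta_{k,l}=\Delta_{j,l}$, equation (4) gives $\lim_{\mathcal U^3}\|v_{j,k,l}g^{1/2}\|=0$. By 6.11(b), $\lim_{\mathcal U^3}\|v_{j,k,l}\|=0$. Consequently $\mathcal U^3$ contains, for each $n\ge1$, the set $S_n$ of triples $(j,k,l)$ such that
$$j,k\ge ng,\qquad\|\Delta_{j,k}g^{1/2}-u_{j,k}g^{1/2}\|\le2^{-n},\qquad\|v_{j,k,l}\|\le2^{-n}.$$

Choose $k_1,k_2,\ldots$ inductively, imposing the following conditions on $k_q$:

- $\{(k,l):(k_q,k,l)\in S_q\}\in\mathcal U^2$;
- $\{l:(k_n,k_q,l)\in S_n\}\in\mathcal U$ for $n<q$;
- $(k_n,k_p,k_q)\in S_n$ for $n<p<q$.

This is possible because, by the earlier choices, each of these finitely many conditions holds for almost all $k_q$.

6.18 For $q\ge2$ put
$$U_q=\sum_{n=1}^{q-1}u_{k_n,k_{n+1}}=u_{k_1,k_q}+\sum_{n=1}^{q-2}v_{k_n,k_{n+1},k_q}.$$
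The second expression shows that $(U_q)$ is bounded in $L_a$, since the $n$th term of its sum has norm at most $2^{-n}$.

Define sections over $g$ by $\tau_q(x)=\sigma_{k_q}(x)-U_qx$. Then
$$\tau_{q+1}(g^{1/2})-\tau_q(g^{1/2})=\Delta_{k_q,k_{q+1}}g^{1/2}-u_{k_q,k_{q+1}}g^{1/2}$$
has norm at most $2^{-q}$. Hence $\tau_q$ converges pointwise on $g^{1/2}M$ to a section $\tau$.

If $x\in g^{1/2}M$ and $\|x\|\le1$, then $x\in B_{k_q}$ for all large $q$, because $k_q\ge qg$. For these $q$ we have $\|\sigma_{k_q}x\|\le C$ and $\|U_qx\|\le\sup_p\|U_p\|$. Thus $\tau$ is bounded, and it extends to the closure $s(g)H$ of $g^{1/2}M$. Together with 6.16 this splits the extension. ∎

## 7 The internal hom and extensions of $L_b$.

7.1 For real $d\ge0$ put $F_dX=X\otimes_M L_d$ and $G_dW=\operatorname{Hom}_M(L_d,W)$. The functor $F_d$ is exact by 5.3. By 4.3, the module $G_dW$, with the action $(\phi m)(y)=\phi(my)$, is a quasi-Banach module under the operator quasinorm. The functor $G_d$ is left exact.

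The unit $X\to G_dF_dX$, $x\mapsto(y\mapsto x\otimes y)$, and the counit $F_dG_dW\to W$, $\phi\otimes y\mapsto\phi(y)$, are bounded natural maps. Pavlov's theorem identifies $F_dL_b$ with $L_{b+d}$ and $G_dL_{b+d}$ with $L_b$. Under these identifications the unit of $L_b$ and the counit of $L_{b+d}$ are the identity maps.

7.2 **Shift lemma.** For real $b,c,d\ge0$ the functor $F_d$ induces an injective linear map
$$\operatorname{Ext}_M(L_b,L_c)\to\operatorname{Ext}_M(L_{b+d},L_{c+d}).$$
It is bijective if $\operatorname{Ext}_M(L_d,L_{c+d})=0$.

7.3 *Proof.* The map is linear because $F_d$ is exact and linear. Let $Z$ be an extension of $L_b$ by $L_c$. The unit maps it to the left exact sequence $0\to L_c\to G_dF_dZ\to L_b$ and is the identity on both ends. So the last arrow is onto and $Z$ is equivalent to $G_dF_dZ$. If $F_dZ$ splits, it follows that $Z$ splits.

Now assume the vanishing hypothesis and let $W$ be an extension of $L_{b+d}$ by $L_{c+d}$. The pullback of $W$ along any module map $L_d\to L_{b+d}$ splits, so that map lifts to $W$. Hence $G_dW$ is an extension of $L_b$ by $L_c$. The counit is an equivalence from $F_dG_dW$ to $W$. ∎

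7.4 **Internal hom exactness theorem.** Part (ii) of Theorem 1.4 holds. Moreover, $\operatorname{Ext}_M(L_b,L_c)\cong\operatorname{Ext}_M(L_{b+d},L_{c+d})$ for all $b,c,d\in\mathbf C_{\Re\ge0}$ with $\Re c>0$.

7.5 *Proof.* By 4.1 we may assume that all indices are real. For $a>0$ and $0\le d\le1/2$, the shift lemma embeds $\operatorname{Ext}_M(L_d,L_{a+d})$ into $\operatorname{Ext}_M(L_{1/2},L_{a+1/2})$, which is zero by 6.14. So the map in 7.2 is bijective whenever $c>0$ and $d\le1/2$. Iterating gives the isomorphism for every $d$. In particular,
$$\operatorname{Ext}_M(L_b,L_{a+b})\cong\operatorname{Ext}_M(M,L_a)=0.$$

Given an extension $0\to L_{a+b}\to Z\to Q\to0$, any module map $L_b\to Q$ is bounded by 4.3. The pullback along it splits, so the map lifts to $Z$. Together with 4.3 this gives the exact sequence in (ii). Conversely, that sequence for $Q=L_b$ lifts the identity map, and the lift is bounded by 4.3. ∎

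7.6 **Scalar reduction theorem.** If $\Re b\ge\Re c>0$, then
$$\operatorname{Ext}_M(L_b,L_c)\cong\operatorname{Ext}_{\mathbf C}(L_{1+b-c},\mathbf C).$$
In particular, part (iii) of Theorem 1.4 holds.

7.7 *Proof.* By 4.1 and 7.4 we may assume that $b$ is real and $c=1/2$. Put $H=L_{1/2}$ and regard $FX=X\otimes_M H$ as a quasi-Banach space, so that $FL_b=L_{1+b-c}$. For a quasi-Banach space $V$, let $GV$ be the module of bounded linear maps $H\to V$, with the action of 7.1.

By the definition of the quasinorm on $FX$, bounded linear maps $FX\to V$ correspond to bounded module maps $X\to GV$. Thus $F$ is left adjoint to $G$. The trace pairing identifies $G\mathbf C$ with $H$, and the counit $FG\mathbf C=L_1\to\mathbf C$ is the trace.

7.8 Given a module extension $Z$ of $L_b$ by $H$, let $\Phi Z$ be the pushout of $FZ$ along the trace. It is an extension of $FL_b$ by $\mathbf C$, and $\Phi$ is linear. Conversely, let $W$ be an extension of $FL_b$ by $\mathbf C$. By 4.6 every bounded linear map $H\to FL_b$ lifts to $W$, so $0\to H\to GW\to GFL_b\to0$ is exact. Let $\Psi W$ be its pullback along the unit $L_b\to GFL_b$.

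We have $W\cong\Phi Z$ exactly when some bounded linear map $FZ\to W$ induces the trace on the subspaces and the identity on the quotients. We have $Z\cong\Psi W$ exactly when some bounded module map $Z\to GW$ induces the identity on the submodules and the unit on the quotients. The adjunction carries one condition to the other. Hence $\Phi$ and $\Psi$ are mutually inverse.

7.9 For $\Re b=\Re c$ we obtain $\operatorname{Ext}_{\mathbf C}(M_*,\mathbf C)$, which is zero if $M$ is finite-dimensional. Otherwise choose an infinite sequence of nonzero orthogonal projections $e_n$ and normal states $\phi_n$ with $\phi_n(e_n)=1$. These states span a copy of $\ell^1$, complemented in $M_*$ by $\phi\mapsto\sum_n\phi(e_n)\phi_n$. So the group is nonzero by 4.6. ∎

7.10 **Stability theorem.** If $\Re a>0$, there is a constant $K$, depending only on $\Re a$ and $\Re b$, with the following property. Let $M$ be any von Neumann algebra and $V$ any algebraic module containing $L_{a+b}$. Let $\Omega\colon L_b\to V$ be a map of sets such that each $\Omega(xm)-\Omega(x)m$ lies in $L_{a+b}$ and has norm at most $\delta\|x\|\,\|m\|$. Then there is a module map $w\colon L_b\to V$ such that each $\Omega(x)-w(x)$ lies in $L_{a+b}$ and has norm at most $K\delta\|x\|$.

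For $V=L_{a+b}$ this is Theorem 1.6, by 4.3.

7.11 *Proof.* Take $a,b$ real and put $c=a+b$. The hypothesis gives $\Omega(0)=0$. Given $x_1,x_2$, write $x_i=km_i$ with $k=(x_1x_1^*+x_2x_2^*)^{1/2}$ and contractions $m_i$. Comparing $\Omega(km)$ with $\Omega(k)m$ for $m=m_1$, $m_2$, and $m_1+m_2$ gives
$$\|\Omega(x_1+x_2)-\Omega(x_1)-\Omega(x_2)\|\le C\delta(\|x_1\|+\|x_2\|).$$
This settles the case $\delta=0$.

For $\delta>0$ we first find some finite bound, possibly depending on $\Omega$. Pick a unit vector $x$ on each complex line and replace $\Omega(\lambda x)$ by $\lambda\Omega(x)$. This changes each value $\Omega(y)$ by at most $\delta\|y\|$ and makes $\Omega$ homogeneous. Following [5, 15], put
$$Z=\{(v,x)\in V\oplus L_b:v-\Omega(x)\in L_c\},\qquad\|(v,x)\|=\|v-\Omega(x)\|+\|x\|.$$
The two estimates on $\Omega$ make $Z$ a quasinormed module with submodule $L_c$ and quotient $L_b$. It is complete because both of these are. By 7.4 it has a bounded section $x\mapsto(w(x),x)$, which gives $\|\Omega(x)-w(x)\|\le C'\|x\|$ for some finite $C'$.

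7.12 Suppose that no uniform $K$ exists. After rescaling, there are $M_n$, $V_n$, and $\Omega_n$ satisfying the hypothesis with $\delta=2^{-n}$ for which no module map $w$ satisfies $\|\Omega_n(x)-w(x)\|\le n\|x\|$ for all $x$. Put $M=\prod_nM_n$ and $V=\prod_nV_n$. Each $L_d(M)$ is the $\ell^{1/d}$-sum of the spaces $L_d(M_n)$. Hence the coordinatewise map $\Omega=(\Omega_n)$ satisfies the hypothesis for some finite $\delta$.

By 7.11 there are $w$ and $C'$ with $\|\Omega(x)-w(x)\|\le C'\|x\|$. Since $w$ commutes with central projections, it maps $L_b(M_n)$ to $V_n$. This is a contradiction for $n\ge C'$. ∎

## 8 Applications and future directions.

8.1 Theorem 1.6 extends the hyperreflexivity theorem of [16] from $1\le q<p\le\infty$ to all $0<q<p\le\infty$. Let $\Re a>0$ and let $T\colon L_b\to L_{a+b}$ be bounded and linear. Put
$$\gamma=\sup_{\|x\|\le1}\ \inf_{w\in L_a}\|Tx-wx\|.$$
For a projection $e$ we have $wxe(1-e)=0$, so $\|T(xe)(1-e)\|\le\gamma\|x\|$. Therefore
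$$T(xe)-T(x)e=T(xe)(1-e)-T(x(1-e))e$$
has norm at most $C\gamma\|x\|$. Every positive contraction is a norm convergent sum $\sum_{n\ge1}2^{-n}e_n$ with projections $e_n$, and every contraction is a combination of four positive contractions with coefficients $\pm1,\pm i$. So $T$ satisfies the hypothesis of Theorem 1.6 with $\delta=C'\gamma$. Its distance to $L_a$ is thus at most $KC'\gamma$, with a constant independent of $M$.

8.2 For $0<\Re a\le1$, every extension of $L_b$ by $L_{a+b}$ in the category of quasi-Banach *bimodules* also splits. By 7.4 and 4.3, its right module sections form a nonempty affine space over $L_a$. The unitary group of $M$ acts on this space by $(u\cdot\sigma)(x)=u\sigma(u^*x)$. The action is isometric and has bounded orbits. The space $L_a$ is reflexive or isometric to a von Neumann algebra predual, hence L-embedded. A group of isometries of an L-embedded space with a bounded orbit has a fixed point [9, Theorem A], and a fixed point is a bimodule section.

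For $\Re a>1$, the same description reduces the bimodule problem to the innerness of bounded derivations $M\to L_a$. Such derivations are studied for real $a$ in [17].

8.3 Theorem 1.4(ii) does not extend to all $L_d$-modules in the sense of [8]. For $M=\mathbf C$, a Hilbert space is such a module for every $d$, and it has nontrivial self-extensions [3].

8.4 Two questions remain outside our results. First, for $\Re b>\Re c>0$, Theorem 7.6 reduces the computation of $\operatorname{Ext}_M(L_b,L_c)$ to that of $\operatorname{Ext}_{\mathbf C}(L^r(M),\mathbf C)$ for some $r<1$. This group is zero for commutative $M$ [2] and nonzero for $B(\ell^2)$ [15]; we do not decide its vanishing in general. Second, we do not know whether the higher Yoneda groups $\operatorname{Ext}^n_M(L_b,L_{a+b})$, $n\ge2$, vanish for $\Re a>0$.
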